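# A Short Proof that Self-Matched Accumulate-Repeat-Accumulate Ensembles Achieve the Capacity of the Erasure Channel with Bounded Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper gives an elementary proof of the theorem of Pfister and Sason that self-matched accumulate-repeat-accumulate (ARA) ensembles achieve capacity on the binary erasure channel (BEC) with *bounded complexity* per information bit. The difficulty in this theorem is to show that two explicit power series have non-negative coefficients. The original argument extends Pólya's criterion to discrete distributions and then verifies a convexity condition numerically. Here, both steps are replaced by one recursion whose weights are non-negative from the eighth coefficient onwards. The recursion yields the exact range of valid parameters and the exponential decay of the degree distributions. Every step can be checked by hand.

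# 1 Introduction

Codes on graphs can approach the capacity of the BEC under iterative decoding. The first capacity-achieving (c.a.) sequences of low-density parity-check codes are due to Luby et al. [1] and Shokrollahi [2], and their degree distributions (d.d.) were studied further by Oswald and Shokrollahi [3]. In these constructions, the complexity per information bit grows without bound as the gap to capacity closes. Pfister, Sason and Urbanke [4] kept it bounded by using non-systematic irregular repeat-accumulate codes.

Pfister and Sason [6, 7] obtained *systematic* codes with this property from the ARA codes of Abbasfar et al. [5]. Their main result [7, Theorem 1] concerns the self-matched ensemble. Its d.d. pair is designed to satisfy the density evolution (DE) equation, so the real task is to show that the coefficients of this pair are non-negative. The exact condition was found empirically in [6]. The proof in [7, Appendix C] develops a Pólya-type criterion for Fourier coefficients and applies it to a remainder of the power series on the unit circle. The required convexity is then verified numerically over an interval of parameters. The decay of the coefficients is obtained in [7, Appendix B] from singularity analysis [8]. We know of no other proof. (Our numbering and our description of [7] refer to its arXiv version.)

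In this paper, we prove the non-negativity by a direct induction. Its closest ancestor is the classical proof of Kaluza's theorem [9], which states that the reciprocal of a power series with positive log-convex coefficients has non-positive coefficients after the constant term. That proof combines two consecutive convolution equations so that all terms have the same sign. Kaluza's theorem does not apply here, since the relevant sequence $1,0,\frac c2,\frac c3,\ldots$ is not log-convex, and log-convexity from some index onwards is not sufficient [10]. We repair the signs with a quadratic multiplier. The general idea of lengthening a recursion until an induction succeeds is familiar from positivity proofs for P-finite sequences [11].

The ensemble and its DE equations are taken from [7], the use of pilot bits from [4], and the DE method from [12]. We derive what we need from them, so that no lemma of [7] is assumed.

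The paper is organized as follows: Section 2 describes ARA ensembles and their DE analysis. Section 3 contains the new non-negativity proof. Section 4 states and proves the theorem, and Section 5 concludes the paper. The appendix recovers the finer decay estimate of [7] by an elementary argument.

# 2 Ensembles of ARA Codes

In this section, we define the finite-length ensembles and give a sufficient condition for successful decoding. The BEC has erasure probability $p\in(0,1)$, and sums of bits are taken modulo 2.

## 2.1 Description of the Codes

An ARA encoder maps the systematic bits $u_1,\ldots,u_k$ to the punctured bits $v_j=v_{j-1}+u_j$, where $v_0=0$. Each punctured bit and each of $m$ checks has a number of sockets, called its degree. An interleaver matches the $E$ sockets of the bits with the $E$ sockets of the checks. The parity bit $z_i$ is the sum of $z_{i-1}$ (with $z_0=0$) and the punctured bits attached to check $i$. The transmitted word is $(u_1,\ldots,u_k,z_1,\ldots,z_m)$.

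The Tanner graph has $3k+E+2m-2$ edges. On the BEC, the encoder and the iterative decoder need to use each edge only once. As in [7], the encoding and decoding complexities $\chi_{\rm E}=\chi_{\rm D}$ are therefore defined as the number of edges per information bit.

A d.d. is a power series with non-negative coefficients that sum to 1. Let $L(x)=\sum_{i\ge2}L_ix^i$ and $R(x)=\sum_{i\ge 2}R_ix^i$ be the d.d. of the punctured bits and of the checks. We assume that their means are finite and that $L_2,R_2>0$. From the edge perspective, they become

$$\lambda(x)=\frac{L'(x)}{L'(1)},\qquad \rho(x)=\frac{R'(x)}{R'(1)}.$$

## 2.2 Truncation

Fix $M\ge2$. A punctured bit $v_j$ of degree larger than $M$ is made a *pilot bit*. That is, the encoder sets $u_j=v_{j-1}$, so the decoder knows that $v_j=0$. The remaining $u_j$ are the information bits. The check degree is conditioned to be at most $M$. Accordingly, let

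$$\hat L(x)=\sum_{i\le M}L_ix^i,\quad \hat\lambda(x)=\frac{\hat L'(x)}{L'(1)},\quad \hat R(x)=\frac{\sum_{i\le M}R_ix^i}{\sum_{i\le M}R_i},\quad \hat\rho(x)=\frac{\hat R'(x)}{\hat R'(1)}.$$

On $[0,1]$, we have

$$\hat L\le L,\qquad \hat\lambda\le\lambda,\qquad \hat R\ge R,\qquad \hat\rho\ge\rho. \tag{1}$$

The first two inequalities hold because non-negative terms were dropped. The last two hold because conditioning removes the smallest of the values $x^i$ from an average.

For a size parameter $N$, take $\lfloor NL_i\rfloor$ punctured bits of degree $i$ for every $i$; this determines $k$ and $E$. Take $\lfloor E\hat R_i/\hat R'(1)\rfloor$ checks of degree $i$, and give the remaining sockets (at most $M^2$) to checks of degree 1. The order of the bits, the order of the checks and the interleaver are chosen independently and uniformly at random. We call this the *$M$-truncated ensemble*.

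As $N\to\infty$, dominated convergence gives $k/N\to1$, $E/N\to L'(1)$ and $m/N\to L'(1)/\hat R'(1)$. The fraction of non-pilot bits tends to $\hat L(1)$. Hence the rate and the complexity tend to

$$r_M=\frac{\hat L(1)}{1+L'(1)/\hat R'(1)},\qquad \chi_M=\frac{3+L'(1)+2L'(1)/\hat R'(1)}{\hat L(1)}. \tag{2}$$

## 2.3 Density Evolution

**Lemma 1.** Suppose that the equations

$$x=\frac{p^2\,\hat\lambda(y)}{\big(1-(1-p)\hat L(y)\big)^2},\qquad 1-y=\frac{(1-p)^2\,\hat\rho(1-x)}{\big(1-p\hat R(1-x)\big)^2} \tag{3}$$

have no solution $(x,y)\in[0,1]^2$ with $y>0$. Then, under iterative decoding, the average bit erasure probability of the $M$-truncated ensemble tends to zero as $N\to\infty$.

*Proof.* We update four kinds of messages in parallel, starting with all of them erased. Their erasure probabilities after $t$ rounds are denoted as follows:

- $s_t$, from a punctured bit to an adjacent one, through their equation $v_{j-1}+v_j=u_j$;
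- $x_t$, from a punctured bit to a check, through the interleaver;
- $q_t$, from a parity bit to a check;
- $y_t$, from a check to a punctured bit, through the interleaver.

Fix $t$ and explore the nodes on which a randomly chosen message depends. The exploration stops at pilot bits, so the number of these nodes is bounded in terms of $t$ and $M$. Every node has $o(N)$ sockets. Thus, with probability tending to 1, the exploration meets no node twice and does not reach the end of an accumulator. The degrees it reveals are asymptotically independent. They have law $L$ or $\hat R$ for nodes reached along an accumulator, and law $\lambda$ or $\hat\rho$ for nodes reached through the interleaver.

A bit node sends an erasure exactly when it has no value of its own and all its other inputs are erased. A parity equation sends an erasure exactly when one of its other inputs is erased. In the limit $N\to\infty$, this gives $s_0=x_0=q_0=y_0=1$ and

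$$\begin{aligned}
s_{t+1}&=p+(1-p)\,s_t\,\hat L(y_t), & x_{t+1}&=s_t^2\,\hat\lambda(y_t),\\
q_{t+1}&=p\big[1-(1-q_t)\hat R(1-x_t)\big], & y_{t+1}&=1-(1-q_t)^2\hat\rho(1-x_t).
\end{aligned}$$

This update is a continuous, coordinatewise non-decreasing map of $[0,1]^4$ into itself. The iterates therefore decrease to a fixed point $(s,x,q,y)$. The two equations on the left give

$$s=\frac{p}{1-(1-p)\hat L(y)},\qquad 1-q=\frac{1-p}{1-p\hat R(1-x)},$$

and the two on the right then become (3). Hence $y=0$.

After $t$ rounds, the expected fraction of unknown punctured bits tends to $s_t^2\hat L(y_t)$. The bit $u_j$ is recovered once $v_{j-1}$ and $v_j$ are known. So the upper limit of the bit erasure probability, as $N\to\infty$, is at most $2\hat L(y_t)/\hat L(1)$ for every $t$. This bound tends to zero as $t\to\infty$. □

# 3 A Recursion with Non-Negative Weights

In this section, we prove the non-negativity property on which the theorem rests. For $c>0$, define

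$$\varphi(x)=-x-\ln(1-x)=\sum_{j\ge2}\frac{x^j}{j},\qquad g(x;c)=\frac{\varphi(x)}{1+c\varphi(x)}=\sum_{n\ge2}g_nx^n,$$

and set $g_0=g_1=0$.

**Lemma 2.** All the coefficients $g_n$ are non-negative if and only if

$$c\le c^*\triangleq\frac{13-\sqrt{61}}{9}.$$

In this case, $g_n\le 1/n$ for $n\ge2$, and $g_n\ge 2c/n^3$ for $n\ge8$.

*Proof.* From $g=\varphi-c\varphi^2+c^2\varphi^3+O(x^8)$, we get $g_2=\frac12$, $g_3=\frac13$ and

$$g_4=\frac{1-c}{4},\quad g_5=\frac{3-5c}{15},\quad g_6=\frac{12-26c+9c^2}{72},\quad g_7=\frac{60-154c+105c^2}{420}.$$

The roots of $g_6$ are $c^*<\frac35$ and $\frac{13+\sqrt{61}}9>1$. So if $c>c^*$, then $g_6$ or $g_4$ is negative.

Now let $c\le c^*$. Then $g_2,\ldots,g_6\ge0$, and $g_7>0$ because $154^2<4\cdot60\cdot105$. The identities $(1-x)\varphi'=x$, $\;g'=\varphi'/(1+c\varphi)^2$ and $1-cg=1/(1+c\varphi)$ give

$$(1-x)(1+c\varphi)\,g'=x\,(1-cg). \tag{4}$$

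We multiply (4) by $x(3+3x+x^2)$ and obtain

$$(3-2x^2-x^3)(1+c\varphi)\cdot xg'=(3x^2+3x^3+x^4)(1-cg). \tag{5}$$

The factor in front of $xg'$ expands as

$$(3-2x^2-x^3)(1+c\varphi)=3-\Big(2-\frac{3c}2\Big)x^2-(1-c)x^3-\frac c4x^4-c\sum_{j\ge5}w_jx^j,$$

where

$$w_j=\frac2{j-2}+\frac1{j-3}-\frac3j=\frac{4}{j(j-2)}+\frac{3}{j(j-3)}\ge\frac7{j^2}.$$

For $n\ge8$, the coefficient of $x^n$ on the right side of (5) is $-c(3g_{n-2}+3g_{n-3}+g_{n-4})$. Equating it with the coefficient on the left gives

$$\boxed{\;3n\,g_n=\Big(2n-4-\frac{3cn}{2}\Big)g_{n-2}+(n-3-cn)\,g_{n-3}+\frac{c(n-8)}4\,g_{n-4}+c\sum_{j=5}^{n-2}w_j\,(n-j)\,g_{n-j}.\;} \tag{6}$$

Since $n\ge8$ and $c<\frac58$, every weight on the right side is non-negative. By induction, $g_n\ge0$ for all $n$.

Keeping only the term $j=n-2$ in (6) gives $3ng_n\ge cw_{n-2}\ge7c/n^2$, which implies the lower bound. The upper bound follows from $g=\varphi-c\varphi g$, because $\varphi g$ has non-negative coefficients. □

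**Remark 1 (The role of the multiplier).** The factor in front of $g'$ in (4) is

$$1-x+\frac c2x^2-c\sum_{j\ge3}\frac{x^j}{j(j-1)}.$$

An induction needs all its coefficients after the constant term to be non-positive, and only the coefficient of $x^2$ fails. The multiplier $3+3x+x^2$ corrects this sign, with enough slack to absorb the right side of (4) when $n\ge8$.

# 4 Capacity-Achieving Self-Matched ARA Ensembles

In this section, we combine the two lemmas to prove [7, Theorem 1]. For $b\in(0,1)$, the self-matched pair of [7, Eqs. (45) and (46)] is

$$L(x)=\frac{\varphi(bx)}{p\,\varphi(b)+(1-p)\,\varphi(bx)},\qquad R(x)=\frac{\varphi(bx)}{(1-p)\,\varphi(b)+p\,\varphi(bx)}. \tag{7}$$

Let $W$ be the principal branch of the Lambert function, and define

$$b_p=1+W\big(-e^{-1-a}\big),\qquad a=\frac{13+\sqrt{61}}{12}\cdot\frac{1+|1-2p|}{1-|1-2p|}. \tag{8}$$

As in [4, 7], achieving capacity refers to a vanishing bit erasure probability.

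**Theorem 1 (Self-Matched ARA Ensembles, Pfister and Sason).** Let $p\in(0,1)$. The functions in (7) form a d.d. pair if and only if $b\ge b_p$. For every $b\in[b_p,1)$, and in particular for $b=b_p$, the following statements hold.

1. The tails $\sum_{i\ge n}L_i$ and $\sum_{i\ge n}R_i$ are $O(b^n)$, and the base $b$ cannot be reduced.

2. The ensemble achieves the capacity of the BEC under iterative message-passing decoding. More precisely, for every $M\ge2$, the bit erasure probability of the $M$-truncated ensemble vanishes as $N\to\infty$, and $r_M=1-p-O(b^M)$.

3. The complexity per information bit stays bounded as $M\to\infty$, and it tends to

$$\chi_{\rm E}=\chi_{\rm D}=\frac{3-p}{1-p}-\frac{b^2p}{(1-b)\,[\,b+\ln(1-b)\,]}. \tag{9}$$

Among the valid values of $b$, the complexity (9) is smallest at $b=b_p$.

*Proof.* We first determine the valid range of $b$. We can write (7) as

$$L(x)=\frac{g(bx;c_L)}{p\,\varphi(b)},\quad R(x)=\frac{g(bx;c_R)}{(1-p)\varphi(b)},\qquad c_L=\frac{1-p}{p\,\varphi(b)},\quad c_R=\frac{p}{(1-p)\varphi(b)}. \tag{10}$$

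By Lemma 2, both series have non-negative coefficients if and only if $\max(c_L,c_R)\le c^*$. Since $1/c^*=(13+\sqrt{61})/12$, this condition is $\varphi(b)\ge a$. The function $\varphi$ increases from $0$ to $\infty$ on $(0,1)$, and the equation $\varphi(b)=a$ is equivalent to $(b-1)e^{b-1}=-e^{-1-a}$. The condition is therefore $b\ge b_p$, which we assume from now on.

Lemma 2 and (10) give positive constants $C_1,C_2$, depending only on $p$ and $b$, such that

$$L_i,R_i\le C_1\frac{b^i}{i}\quad(i\ge2),\qquad L_i,R_i\ge C_2\frac{b^i}{i^3}\quad(i\ge8). \tag{11}$$

Both series thus converge for $|x|<1/b$, and their coefficients sum to $L(1)=R(1)=1$. So they are degree distributions with finite means, and (11) proves the first statement.

Next, we analyze the decoder. Solving (7) for $\varphi(bx)/\varphi(b)$ gives

$$\frac{\varphi(bx)}{\varphi(b)}=\frac{p\,L(x)}{1-(1-p)L(x)}=\frac{(1-p)R(x)}{1-pR(x)}.$$

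The derivative of the left side is $\mu f(x)$, where

$$\mu=\frac{b^2}{(1-b)\varphi(b)},\qquad f(x)=\frac{(1-b)x}{1-bx}.$$

Differentiating the other two expressions and setting $x=1$ gives

$$L'(1)=p\mu,\qquad R'(1)=(1-p)\mu. \tag{12}$$

Dividing the three derivatives by $\mu$ then gives

$$f(x)=\frac{p^2\lambda(x)}{\big(1-(1-p)L(x)\big)^2}=\frac{(1-p)^2\rho(x)}{\big(1-pR(x)\big)^2}. \tag{13}$$

The function $f$ is strictly increasing on $[0,1]$, and direct substitution shows that it is self-matched, i.e., $f(1-f(y))=1-y$.

Suppose that $(x,y)$ solves (3) with $y>0$. By (11), the truncation drops some positive terms of $\lambda$, so $\hat\lambda(y)<\lambda(y)$. Comparing (3) with (13) by means of (1), we get $x<f(y)$ and $1-y\ge f(1-x)$. Hence

$$1-y\ \ge\ f(1-x)\ >\ f\big(1-f(y)\big)\ =\ 1-y,$$

which is a contradiction. By Lemma 1, the bit erasure probability vanishes.

It remains to evaluate (2). From (11), we have $\hat L(1)=1-O(b^M)$ and $\hat R'(1)=R'(1)-O(b^M)$. Together with (12), this gives

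$$r_M=1-p-O(b^M),\qquad \lim_{M\to\infty}\chi_M=3+\frac{2p}{1-p}+p\mu.$$

The last expression equals (9). Finally, $1/\mu=\frac12-\sum_{j\ge3}\frac{b^{j-2}}{j(j-1)}$ decreases with $b$, so (9) is smallest at $b=b_p$. □

**Remark 2 (Other truncations).** In [7], a check of large degree is split into checks of degree 1. This moves probability mass to degree 1 from both the node and the edge perspectives, so (1) still holds. It also changes $R'(1)$ by $O(b^M)$. The proof therefore applies to that truncation as well.

# 5 Summary and Conclusions

The theorem on self-matched ARA ensembles follows from standard density evolution, six initial coefficients and the recursion (6). Neither Fourier analysis nor numerical verification is needed. The recursion also explains the observation in [6] that the sixth coefficient determines the threshold. The induction step works for all $c\le\frac58$, so the threshold is set by the initial coefficients, and $g_6$ is the first of them to become negative as $c$ grows.

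The self-matched non-systematic repeat-accumulate and accumulate-LDPC ensembles in [7, Sections 6.3 and 6.4] each use one of the two series in (7). Lemma 2 therefore gives their non-negativity conditions too.

# Appendix
# A Finer Bound on the Degree Distributions

Theorem 1 needs only the bound $g_n\le1/n$. The estimate in [7, Eq. (51)] has an additional logarithmic factor, which also follows from (4).

**Lemma 3.** If $0<c\le c^*$, then for every $n\ge0$,

$$(n+2)\,g_{n+2}\le\Big(1+c\sum_{j=2}^n\frac1j\Big)^{-2}.$$

*Proof.* Let $T(x)=(1-cg)/(1-x)$, whose coefficients are $T_n=1-c\sum_{j\le n}g_j$. By Lemma 2, they are non-increasing. They are non-negative because $cg<1$ on $[0,1)$.

We first use a standard estimate from renewal theory. The coefficient of $x^n$ in $(1+c\varphi)T=1/(1-x)$ gives

$$1=T_n+c\sum_{j=2}^n\frac{T_{n-j}}{j}\ \ge\ T_n\Big(1+c\sum_{j=2}^n\frac1j\Big).$$

Next, (4) can be written as $g'=x(1-cg)T$. Its coefficient of $x^{n+1}$ gives

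$$(n+2)\,g_{n+2}=T_n-c\sum_{j\le n}g_jT_{n-j}\ \le\ T_n\Big(1-c\sum_{j\le n}g_j\Big)=T_n^2.$$

The lemma follows by combining the two inequalities. □

Let $\lambda_n=nL_n/L'(1)$ and $\rho_n=nR_n/R'(1)$. From Lemma 3 and (10), we obtain

$$L_n,R_n=O\Big(\frac{b^n}{n\ln^2 n}\Big),\qquad \lambda_n,\rho_n=O\Big(\frac{b^n}{\ln^2 n}\Big).$$

By (2), the gap to capacity of the $M$-truncated ensemble is then $O(b^M/\ln^2M)$, as listed in [7, Table 1].
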